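\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\vspan}{span}

\title{A Short Count of the Vassiliev Invariants\\
in the Homfly and Kauffman Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

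\begin{abstract}
We give an elementary proof of Lieberum's formulas for the dimensions of the
spaces $\cH_{n,\ell}$, $\cF_{n,\ell}$ and $\cH_{n,\ell}\cap\cF_{n,\ell}$ of
Vassiliev invariants of degree~$n$ that come from the Homfly and Kauffman
polynomials of $\ell$-component links. One induction on chord diagrams shows
that a few classical identities account for all linear relations among these
invariants. Applied to logarithms, it also proves his theorem that for knots
the invariants generate a polynomial algebra.

\medskip\noindent
2020 Mathematics Subject Classification: 57K14, 57K16.

\noindent
Keywords and Phrases: Vassiliev invariants, link polynomials, chord diagrams,
dimensions.
\end{abstract}

\section{Introduction}

The Homfly polynomial $H$ (\cite{HOM}) and the Kauffman polynomial $F$
(\cite{Ka2}) can be expanded as power series in~$h$ whose coefficients are
polynomials in a second variable~$c$. For links with $\ell$ components, the
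rational coefficients of the polynomials at $h^n$ are Vassiliev invariants of
degree~$n$. They span two spaces $\cH_{n,\ell}$ and $\cF_{n,\ell}$. Meng
(\cite{Men}) found the dimensions of these spaces for knots; see also
\cite{Kan} and \cite{KaM}. The complete answer is the following theorem of
Lieberum (\cite{Lie}), in which $[\,\cdot\,]$ is the integer part.

\begin{theorem}\label{t:dim}
Let $n,\ell\geq1$.

(1) $\dim\cH_{n,\ell}=\min\{n,[(n+\ell-1)/2]\}$.

(2) $\dim\cF_{3,1}=1$, $\dim\cF_{2,2}=2$, and in all other cases
$$
\dim\cF_{n,\ell}=\begin{cases}
n-1&\text{if $\ell=1$,}\\
\min\{2n-1,\,n+\ell-1\}&\text{if $\ell\geq2$.}
\end{cases}
$$

(3) $\dim(\cH_{n,\ell}\cap\cF_{n,\ell})=\min\{\dim\cH_{n,\ell},2\}$.
\end{theorem}

Both $H$ and $F$ specialize to the Jones polynomial $V$, and they share a
lowest coefficient $Y$. Let $r_n^\ell$ and $y_n^\ell$ be the invariants of
degree $n$ obtained from $V$ and $Y$ (see Section~\ref{s:polys}). The other two
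results of \cite{Lie} describe the intersection and the algebraic relations.

\begin{coro}\label{c:cap}
If $n\geq0$ and $\ell\geq1$, then
$\cH_{n,\ell}\cap\cF_{n,\ell}=\vspan\{r_n^\ell,y_n^\ell\}$.
\end{coro}

\begin{theorem}\label{t:alg}
The spaces $\cH_{n,1}+\cF_{n,1}$, $n\geq0$, generate a polynomial algebra of
knot invariants. It has one generator in each of the degrees $2$ and $3$, and
$n+[n/2]-4=\dim(\cH_{n,1}+\cF_{n,1})-1$ generators in each degree $n\geq4$.
\end{theorem}

The proofs in \cite{Lie} use the Kontsevich integral, trivalent diagrams,
calculations in the Brauer algebra on three strands, the action of two
elements of Vogel's algebra (\cite{Vog}), and a computer calculation in
degree~$6$. The purpose of this paper is to prove all three statements without
these tools.

We regard the coefficients of $h^n$ in $H$ and $F$ as one pair of polynomials
in $c$. Classical identities confine this pair to an explicit space
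$\cC_{n,\ell}$, and we show that its values span $\cC_{n,\ell}$. The main point
is that the span of the values on chord diagrams is stable under
multiplication by $(c,c-2)$ and by $(1,2)$. This follows from a local
calculation at one chord. It reduces the problem to evaluating polynomials at
$c=0$ and $c=2$. The theorem is then linear algebra in $\cC_{n,\ell}$, which
also accounts for the two exceptions in Part~(2).

Several ingredients come from earlier work. The identities are collected in
\cite{Li1}, and the linear conditions that we impose appear in \cite{Lie} as
conditions on weight systems. The state sum for chord diagrams is that of
\cite{BN} and \cite{Men}; see also \cite{Mel}. Our first local formula is a
deframed form of the leaf relation for Lie algebra weight systems (\cite{ChV},
\cite[Lemma~5.1]{Yan}). The pair $(c,c-2)$ is the factor by which Vogel's
element $t$ acts. The idea of an induction that uses this factor and tests at
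$c=0$ and $c=2$ is Lieberum's, who applies it to primitive elements. What we
add is the stability of the whole span, the resulting induction for all
$(n,\ell)$, and the use of a single family of chord diagrams in place of his
wheels and further trivalent diagrams. No result of \cite{Lie} is assumed.

The paper is arranged as follows. Section~\ref{s:polys} fixes the
normalizations and derives the identities. In Section~\ref{s:upper} we define
$\cC_{n,\ell}$ and find its dimension. Section~\ref{s:weights} introduces the
weight of a chord diagram, and Section~\ref{s:values} contains the two
calculations of weights that we need. The proofs are completed in
Section~\ref{s:proofs}.

\section{Link polynomials and their expansions}\label{s:polys}

Let $L_+$ and $L_-$ be oriented link diagrams that differ in the sign of one
crossing. Let $L_\alpha$ be the oriented smoothing of that crossing and
$L_\beta$ the other smoothing, oriented in any way. Write $\wri$ for the
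writhe and $O^\ell$ for the trivial link with $\ell$ components. The link
invariants $H(x,y)$ and $F(x,y)$ are determined by
\begin{align*}
xH_{L_+}-x^{-1}H_{L_-}&=yH_{L_\alpha},&
H_{O^\ell}&=\Bigl(\frac{x-x^{-1}}{y}\Bigr)^{\ell},\\
xF_{L_+}-x^{-1}F_{L_-}&=y\,(F_{L_\alpha}-x^mF_{L_\beta}),&
F_{O^\ell}&=\Bigl(1+\frac{x-x^{-1}}{y}\Bigr)^{\ell},
\end{align*}
where $m=\wri(L_\beta)-\wri(L_\alpha)$. For $\hat H=x^{\wri}H$ and
$\hat F=x^{\wri}F$ the relations read
\begin{equation}\label{e:framed}
\hat H_{L_+}-\hat H_{L_-}=y\hat H_{L_\alpha},\qquad
\hat F_{L_+}-\hat F_{L_-}=y\,(\hat F_{L_\alpha}-\hat F_{L_\beta}),
\end{equation}
and $\hat F$ does not depend on the orientation. For knots one has
\begin{equation}\label{e:sum}
H_{K\#K'}H_{O}=H_KH_{K'},\qquad F_{K\#K'}F_{O}=F_KF_{K'}.
\end{equation}
These facts can be found in \cite[Chapters 15 and 16]{Li2}.

By \emph{skein induction} we mean induction first on the number of crossings
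and then on the number of crossing changes needed to reach a trivial link.
Suppose that $L_\pm$ has $\ell$ components. If the crossing involves two
components, then $L_\alpha$ and $L_\beta$ both have $\ell-1$ components.
Otherwise they have $\ell+1$ and $\ell$ components.

The following identities are well known (compare \cite[Section 4]{Li1}).

\begin{prop}\label{p:id}
Let $L$ have $\ell$ components.

(1) $H_L(x,-y)=(-1)^\ell H_L(x,y)$.

(2) $y^\ell H_L$ and $y^\ell F_L$ lie in $\Z[x^{\pm1},y]$ and take the same
value $Y_L(x)$ at $y=0$.

(3) $H_L(s,s-s^{-1})=F_L(1,y)=1$. If $\ell=1$, then $F_L(s,s-s^{-1})=2$.

(4) $F_L(s^{-3},s-s^{-1})=H_L(s^{-4},s^2-s^{-2})$.

(5) $F_L(s^{-6},s^{-2}-s^2)=F_L(s^{-3},s-s^{-1})^2$.
\end{prop}

\begin{proof}
Part~(1) and the first half of Part~(3) are immediate by skein induction.

For Part~(2), multiply the defining relations by $y^\ell$ and put
$\tilde H=y^\ell H$, $\tilde F=y^\ell F$ for every link. At a crossing of two
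components the right sides become $y^2\tilde H_{L_\alpha}$ and
$y^2(\tilde F_{L_\alpha}-x^m\tilde F_{L_\beta})$. At a self-crossing they
become $\tilde H_{L_\alpha}$ and $\tilde F_{L_\alpha}-yx^m\tilde F_{L_\beta}$.
The two recursions and their initial values are polynomial in $y$ and agree at
$y=0$.

To finish Part~(3), sum $s^{\wri}$ over all $2^\ell$ orientations of a diagram.
This sum satisfies the second relation in~(\ref{e:framed}) with $y=s-s^{-1}$.
Indeed, the orientations of $L_\pm$ give the terms on the right side that are
compatible with the crossing, and the other orientations of $L_\alpha$ and
$L_\beta$ cancel in pairs. On a diagram of $O^\ell$ the sum is
$2^\ell s^{\wri}$. So it equals $\hat F(s,s-s^{-1})$, and for a knot it is
$2s^{\wri}$.

For Parts~(4) and~(5) take the Kauffman bracket (\cite{Ka1}) at $A=-s^{-1}$. It
satisfies
$\br{L_\pm}=A^{\pm1}\br{L_\alpha}+A^{\mp1}\br{L_\beta}$, and
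$f=s^{3\wri}\br{\cdot}$ is a link invariant with
$f_{O^\ell}=(-s^2-s^{-2})^\ell$. We get
\begin{align*}
s^{-1}\br{L_+}-s\br{L_-}&=(s^2-s^{-2})\br{L_\alpha},\\
\br{L_+}-\br{L_-}&=(s-s^{-1})\bigl(\br{L_\alpha}-\br{L_\beta}\bigr),\\
\br{L_+}^2-\br{L_-}^2&=(s^{-2}-s^2)\bigl(\br{L_\alpha}^2-\br{L_\beta}^2\bigr).
\end{align*}
Comparison with the defining relations shows that both sides of~(4) equal
$f_L$ and that the left side of~(5) equals $f_L^2$.
\end{proof}

From now on $y=e^{h/2}-e^{-h/2}$, and
$$
\bH_L(c,h)=H_L\bigl(e^{ch/2},y\bigr),\qquad
\bF_L(c,h)=F_L\bigl(e^{(c-1)h/2},y\bigr).
$$
Let $\m$ be the ideal $(c,h)$ of $\Q[c][[h]]$.

\begin{lemma}\label{l:order}
If $L$ has $\ell$ components, then $\bH_L$ and $\bF_L$ lie in
$c^\ell+ch\,\Q[c][[h]]$. Moreover, $\bH_L\in\m^\ell$ and
$\bF_L\in c^\ell+\m^{\ell+1}$.
\end{lemma}

\begin{proof}
The series $\bH_O$ and $\bF_O$ lie in $c+ch\,\Q[c][[h]]$, which settles the
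case of trivial links. We use skein induction, noting that $x\equiv1$ and
$y\equiv0$ modulo $h$. The assertions are then clear, except for the last one.
For it we need $\bF_{L_\alpha}-x^m\bF_{L_\beta}\in\m^\ell$. If both smoothings
have $\ell-1$ components, then both terms are congruent to $c^{\ell-1}$ modulo
$\m^\ell$. Otherwise both terms lie in $\m^\ell$.
\end{proof}

Let $R$ be the ring $\Q[c]\times\Q[c]$, containing $\Q[c]$ diagonally. We put
$$
\Psi(L)=c^{-1}(\bH_L,\bF_L)=\sum_{n\geq0}\Psi_n(L)\,h^n\in R[[h]].
$$
The space $\cH_{n,\ell}$ (resp.\ $\cF_{n,\ell}$) is spanned by the coefficients
of the first (resp.\ second) entry of $\Psi_n$, viewed as functions on links
with $\ell$ components. The Jones polynomial is $V_L(x)=H_L(x^2,x^{-1}-x)$. We
let $r_n^\ell(L)$ be the coefficient of $h^n$ in $V_L(e^{h/2})$, and
$y_n^\ell(L)$ the coefficient of $h^n$ in
$h^{-\ell}Y_L(e^{h/2})$.\footnote{The factor $h^{-\ell}$ is not displayed in
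\cite{Lie}. It is needed to make $y_n^\ell$ the coefficient of $c^{n+\ell}h^n$
in $\bH$, which is the invariant used there.}

\section{Upper bounds for the dimensions}\label{s:upper}

Let $n,\ell\geq1$ and $d=n+\ell-1$. Write $[c^d]p$ for the coefficient of $c^d$
in a polynomial $p$, and $\ord p$ for its order of vanishing at $0$. Among the
polynomials in $\Q[c]$ of degree at most $d$ consider the subspaces
\begin{align*}
\cP_{n,\ell}&=\{p:\ p(1)=0,\ \ord p\geq\ell-n-1,\ p(-c)=(-1)^dp(c)\},\\
\cQ_{n,\ell}&=\{q:\ q(1)=0,\ \ord q\geq\ell-n,\ q(2)=0\text{ if }\ell=1\},
\end{align*}
and define
$$
\cC_{n,\ell}=\bigl\{(p,q)\in\cP_{n,\ell}\times\cQ_{n,\ell}:\
[c^d]p=[c^d]q,\ \ 2^np(-2)=q(-2)\bigr\}.
$$

\begin{lemma}\label{l:upper}
If $L$ has $\ell$ components, then the pair $(p,q)=\Psi_n(L)$ lies in
$\cC_{n,\ell}$. Furthermore,
$y_n^\ell(L)=[c^d]p$ and $r_n^\ell(L)=2(-1)^{n+1}p(-2)$.
\end{lemma}

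\begin{proof}
The bounds on the orders come from Lemma~\ref{l:order}. Part~(1) of
Proposition~\ref{p:id} gives the parity of $p$, and Part~(3) gives the zeros at
$1$ and $2$. Part~(4) says that $\bF_L(-2,h)=\bH_L(-2,2h)$, so
$q(-2)=2^np(-2)$. The formula for $r_n^\ell$ follows from
$V_L(e^{h/2})=\bH_L(-2,-h)$.

Finally put $z=ch$. By Part~(2), $h^\ell\bH_L$ and $h^\ell\bF_L$ are power
series in $z$ and $h$, and both reduce to $Y_L(e^{z/2})$ at $h=0$. The term
$c^ih^n$ of $\Psi$ contributes $z^{i+1}h^{d-i}$ to these series. Hence $p$ and
$q$ have degree at most $d$, and $[c^d]p=[c^d]q=y_n^\ell(L)$.
\end{proof}

The spaces $\cP_{n,\ell}$ and $\cQ_{n,\ell}$ have the bases
$$
\begin{array}{lll}
\cP_{n,\ell}:&(c^2-1)c^i,&\max\{0,\ell-n-1\}\leq i\leq d-2,\ \ i\equiv d \bmod 2,\\
\cQ_{n,1}:&(c-1)(c-2)c^i,&0\leq i\leq n-2,\\
\cQ_{n,\ell},\ \ell\geq2:&(c-1)c^i,&\max\{0,\ell-n\}\leq i\leq d-1.
\end{array}
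$$
Their dimensions are therefore
$$
a=\min\{n,[d/2]\},\qquad
b=\begin{cases}n-1&\text{if $\ell=1$,}\\
\min\{2n-1,d\}&\text{if $\ell\geq2$.}\end{cases}
$$
No basis element vanishes at $-2$, and in each nonempty basis exactly one
element has degree $d$. Consequently the maps
$$
\kappa(p)=\bigl([c^d]p,\,2^np(-2)\bigr),\qquad
\kappa'(q)=\bigl([c^d]q,\,q(-2)\bigr)
$$
from $\cP_{n,\ell}$ and $\cQ_{n,\ell}$ to $\Q^2$ have ranks $\min\{a,2\}$ and
$\min\{b,2\}$. Put
$$
U=\bigl(c^2-1,\ (c-1)(c-2)\bigr),\qquad E=\bigl(c^2-1,\ c(c-1)\bigr).
$$

\begin{lemma}\label{l:dimC}
(1) If $b\geq2$, then $\dim\cC_{n,\ell}=a+b-2$. Its projections to the first
and second entries have dimensions $a$ and $b-2+\min\{a,2\}$.

(2) The remaining spaces are $\cC_{1,1}=0$, $\cC_{2,1}=\Q U$, and
$\cC_{1,\ell}=\Q\,c^{\ell-2}E$ for $\ell\geq2$.
\end{lemma}

\begin{proof}
The space $\cC_{n,\ell}$ is cut out by $\kappa(p)=\kappa'(q)$. If $b\geq2$,
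then $\kappa'$ is onto. So every $p\in\cP_{n,\ell}$ occurs, and the polynomials
$q$ that occur form the preimage under $\kappa'$ of the image of $\kappa$. This
proves~(1). Part~(2) is read off from the bases.
\end{proof}

\section{Chord diagrams and their weights}\label{s:weights}

Link invariants are extended to singular links by declaring a double point to
be a positive crossing minus a negative crossing. The \emph{chord diagram} of
a singular link consists of its oriented circles, with a chord joining the two
preimages of each double point. Every chord diagram arises in this way.

A chord can be resolved in three ways. We may delete it ($\iota$), perform the
surgery along it that respects the orientations ($\alpha$), or perform the
other surgery ($\beta$). Let $\eps=(0,1)\in R$ and $\theta=c-\eps$. Given a
chord diagram $D$, replace every chord by
$$
\chi=\alpha-\eps\beta-\theta\iota,
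$$
where $\alpha$ and $\beta$ always refer to the original orientations. Expand,
and replace each union of $k$ circles by $c^{k-1}$. The result is the
\emph{weight} $W(D)\in R$.

\begin{lemma}\label{l:weight}
If $L$ is a singular link with $n$ double points and chord diagram $D$, then
$\Psi(L)\equiv h^nW(D)$ modulo $h^{n+1}$.
\end{lemma}

\begin{proof}
Put $x=e^{\theta h/2}\in R[[h]]$ and $\hat\Psi=x^{\wri}\Psi$. Let $X_\pm$
denote the two crossings. By~(\ref{e:framed}), $\hat\Psi$ respects the local
relation $X_+-X_-=y(\alpha-\eps\beta)$. Up to a power of $x$, we obtain
$\Psi(L)$ by evaluating $\hat\Psi$ with each double point replaced by
\begin{align*}
x^{-1}X_+-xX_-&=x^{-1}y(\alpha-\eps\beta)-(x-x^{-1})X_-\\
&\equiv h(\alpha-\eps\beta-\theta X_-)\pmod{h^2}.
\end{align*}
By Lemma~\ref{l:order}, the value of $\hat\Psi$ on a diagram with $k$
components is $c^{k-1}$ modulo $h$.
\end{proof}

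Let $\cW_{n,\ell}\subseteq R$ be the $\Q$-span of the weights of diagrams with
$n$ chords on $\ell$ circles. For $n\geq1$, Lemmas~\ref{l:upper}
and~\ref{l:weight} give
\begin{equation}\label{e:chain}
\cW_{n,\ell}\subseteq
\vspan\{\Psi_n(L):L\text{ has $\ell$ components}\}\subseteq\cC_{n,\ell}.
\end{equation}
The definition shows that $W$ is multiplicative under connected sums and that
an additional circle multiplies it by $c$. Thus
\begin{equation}\label{e:mult}
\cW_{n,\ell}\,\cW_{n',\ell'}\subseteq\cW_{n+n',\,\ell+\ell'-1},\qquad
c\,\cW_{n,\ell}\subseteq\cW_{n,\ell+1}.
\end{equation}
A chord whose ends are adjacent on a circle contributes the factor
$c-\eps-\theta=0$. A chord that leads to a circle carrying no other chord end
can be erased together with that circle, at the cost of the factor
$1-\eps-c\theta=-E$. In particular $E\in\cW_{1,2}$.

\section{Local operations and values of $W$}\label{s:values}

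Besides $E$ and $U=E-2\eps\theta$ we need the elements
\begin{gather*}
T=\theta-\eps=(c,\,c-2),\qquad S=1+\eps=(1,2),\\
G=\theta(E+2\eps)=\bigl(c(c^2-1),\ (c-1)(c^2-c+2)\bigr).
\end{gather*}
Let $v$ be a chord of $D$, and let $D-v$ be the diagram without it. Form $D^+$
by adding a chord $u$ whose ends lie immediately before and after one end of
$v$. Form $D^\circ$ by cutting $v$ into two chords $u$ and $v$ and attaching
the two new ends to a new circle.

\begin{lemma}\label{l:local}
We have
$$
W(D^+)=-T\,W(D)-U\,W(D-v),\qquad W(D^\circ)=S\,W(D)+G\,W(D-v).
$$
\end{lemma}

\begin{proof}
Reversing the arc at one end of a chord exchanges $\alpha$ and $\beta$. It
turns $\chi$ into $\bar\chi=\beta-\eps\alpha-\theta\iota$, and
$-\eps\bar\chi=\eps\chi+2\eps\theta\iota$.

We resolve $u$ first. In $D^+$, the resolution $\alpha$ splits off a small
circle carrying one end of $v$, the resolution $\beta$ reverses the arc at
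that end, and $\iota$ gives back $D$. So the chord $v$ of $D$ is replaced by
$$
-E\iota-\eps\bar\chi-\theta\chi=-T\chi-U\iota .
$$
In $D^\circ$, the resolution $\alpha$ gives back $D$, the resolution $\beta$
gives $D$ with the arc at one end of $v$ reversed, and $\iota$ leaves one end
of $v$ alone on the new circle. So $v$ is replaced by
$$
\chi-\eps\bar\chi+\theta E\iota=S\chi+G\iota .\qedhere
$$
\end{proof}

If $D$ is one circle with one chord, then $W(D)=0$ and $W(D-v)=1$. Hence
$U\in\cW_{2,1}$ and $G\in\cW_{2,2}$. For arbitrary $D$, the terms $U\,W(D-v)$
and $G\,W(D-v)$ are therefore covered by~(\ref{e:mult}). We conclude that
\begin{equation}\label{e:TS}
T\,\cW_{n,\ell}\subseteq\cW_{n+1,\ell},\qquad
S\,\cW_{n,\ell}\subseteq\cW_{n+1,\ell+1}\qquad(n\geq1).
\end{equation}

A \emph{ladder} is a set of parallel chords between two oppositely directed
arcs that carry no other chord ends. Let $N_n$ consist of two circles joined
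by a ladder of $n$ chords. Let $B_{j,k}$ be one circle with two ladders, of $j$
and $k$ chords, such that each chord of one ladder crosses each chord of the
other.

\begin{lemma}\label{l:ladder}
(1) For $n\geq2$, the second entry $q$ of $W(N_n)$ satisfies $q(2)=(-2)^n$.

(2) For $j,k\geq2$, the second entry $q$ of $W(B_{j,k})$ satisfies
$q'(2)=(-2)^{j+k-2}$.
\end{lemma}

\begin{proof}
We work in the second entry, so $\eps=1$. The resolutions of consecutive chords
of a ladder are multiplied by stacking them. The unit is $\iota$, and
$$
\alpha^2=c\alpha,\qquad \alpha\beta=\beta\alpha=\alpha,\qquad\beta^2=\iota .
$$
Put $\sigma=\alpha-\frac c2(\iota+\beta)$ and $\pi=\frac12(\iota-\beta)$. Then
$\chi=\sigma+(2-c)\pi$, $\sigma\pi=\pi\sigma=0$, and $\sigma^2=-c\sigma$. A
ladder of $k\geq2$ chords thus contributes
$$
\chi^k\equiv(-c)^{k-1}\sigma\pmod{(c-2)^2}.
$$

In $N_n$, the resolution $\iota$ closes up to two circles, while $\alpha$ and
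$\beta$ close up to one. So $q\equiv(-c)^{n-1}\bigl(1-\frac c2(c+1)\bigr)$,
which gives~(1).

For two crossing chords on a circle, the resolutions $(\alpha,\iota)$,
$(\iota,\alpha)$ and $(\beta,\beta)$ give two circles, and the other six give
one. For $B_{j,k}$ we obtain
$$
q\equiv(-c)^{j+k-2}\Bigl(1-c(c+1)+\frac{c^2}{4}(c+3)\Bigr)
=(-c)^{j+k-2}\,\frac{(c-1)(c^2-4)}{4}
$$
modulo $(c-2)^2$, which gives~(2).
\end{proof}

\section{Completion of the proofs by induction}\label{s:proofs}

\begin{prop}\label{p:main}
$\cW_{n,\ell}=\cC_{n,\ell}$ for all $n,\ell\geq1$.
\end{prop}

\begin{proof}
We use induction on $n+\ell$. By Lemma~\ref{l:dimC}, the nonzero spaces with
$n+\ell\leq4$ are
$$
\cC_{2,1}=\Q U,\quad\cC_{3,1}=\Q TU,\quad\cC_{1,2}=\Q E,\quad
\cC_{1,3}=\Q cE,\quad\cC_{2,2}=\Q cU+\Q G,
$$
and these generators lie in the corresponding spaces $\cW_{n,\ell}$. Now let
$n+\ell\geq5$ and $(p,q)\in\cC_{n,\ell}$. By~(\ref{e:chain}) we are free to
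change $(p,q)$ by elements of $\cW_{n,\ell}$.

\smallskip\noindent\emph{Knots.}
Let $\ell=1$, so that $n\geq4$. Subtracting a multiple of $W(B_{2,n-2})$, we
arrange that $q'(2)=0$. If $n$ is odd, then $p(0)=0$ by parity. If $n$ is even,
we arrange that $p(0)=0$ by subtracting a multiple of $U^{n/2}$. This keeps
$q'(2)=0$, since the second entry of $U^{n/2}$ is divisible by $(c-2)^2$. Now
$c$ divides $p$ and $(c-2)^2$ divides $q$. It follows from the definition of
$\cC_{n,1}$ that $(p,q)\in T\,\cC_{n-1,1}$. By induction and~(\ref{e:TS}), this
lies in $\cW_{n,1}$.

\smallskip\noindent\emph{Links.}
Let $\ell\geq2$, and note that $n\geq3$ if $\ell=2$. We make three corrections,
using elements that lie in $\cW_{n,\ell}$ by~(\ref{e:mult}) and~(\ref{e:TS}).

(a) If $\ell=2$, we arrange that $q(2)=0$ by subtracting a multiple of
$W(N_n)$.

(b) If $n<\ell$, then $q(0)=0$ already. Otherwise we arrange this by
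subtracting a multiple of $S^{\ell-2}T^{n-\ell}G$, whose second entry is
nonzero at $0$. For $\ell=2$ that entry vanishes at $2$, so (a) is preserved.

(c) We have $p(0)=0$ already, unless $n-\ell+1=2k$ for an integer $k\geq0$. In
that case we arrange $p(0)=0$ by subtracting a multiple of $E^{\ell-1}U^k$,
whose first entry is $\pm1$ at $0$. Its second entry vanishes at $0$, and for
$\ell=2$ also at $2$, because then $k\geq1$. So (a) and (b) are preserved.

Now $c$ divides $p$ and $q$, and $q(2)=0$ if $\ell=2$. Hence
$(p,q)\in c\,\cC_{n,\ell-1}$. By induction and~(\ref{e:mult}), this lies in
$\cW_{n,\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim} and Corollary~\ref{c:cap}]
Let $n\geq1$. By Proposition~\ref{p:main} and~(\ref{e:chain}), the values of
$\Psi_n$ span $\cC_{n,\ell}$. So $\cH_{n,\ell}+\cF_{n,\ell}$ is dual to
$\cC_{n,\ell}$, while $\cH_{n,\ell}$ and $\cF_{n,\ell}$ are dual to its two
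projections. For $b\geq2$, Lemma~\ref{l:dimC} yields
\begin{gather*}
\dim\cH_{n,\ell}=a,\qquad\dim\cF_{n,\ell}=b-2+\min\{a,2\},\\
\dim(\cH_{n,\ell}+\cF_{n,\ell})=a+b-2,
\end{gather*}
and so the intersection has dimension $\min\{a,2\}$. Here $a\geq2$, except for
$(n,\ell)=(3,1)$ and $(2,2)$, where $a=1$. For $b\leq1$, the same lemma shows
that $\cH_{n,\ell}=\cF_{n,\ell}$ has dimension $a=b$. This proves the theorem.

By Lemma~\ref{l:upper}, $y_n^\ell$ and $r_n^\ell$ lie in the intersection, and
up to nonzero factors they are the two coordinates of $\kappa$. Every
$p\in\cP_{n,\ell}$ occurs in $\cC_{n,\ell}$, so they span a space of dimension
$\operatorname{rank}\kappa=\min\{a,2\}$. This proves the corollary for
$n\geq1$. For $n=0$ all three spaces in it consist of the constants.
\end{proof}

For Theorem~\ref{t:alg} we repeat the induction for knots with $\log\Psi$ in
place of $\Psi$. Let $D$ be a diagram with $n\geq1$ chords on one circle. Take
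a variable $t_v$ for each chord $v$, and put
$$
Z_D(t)=\sum_J W(D_J)\prod_{v\in J}t_v,
$$
where $J$ runs over all sets of chords and $D_J$ retains only the chords in
$J$. Let $\lambda(D)$ be the coefficient of $\prod_vt_v$ in $\log Z_D(t)$. This
is the value of $W$ on the usual projection of $D$ to primitive elements
(\cite{Lan}), but we need only the following facts.

\begin{lemma}\label{l:log}
(1) Extend the knot invariant $\log\Psi$ to singular knots. Its value on a
singular knot with chord diagram $D$ is $h^n\lambda(D)$ modulo $h^{n+1}$.

(2) If $n\geq2$, then $\lambda(D^+)=-T\lambda(D)$.

(3) Let $j,k\geq2$ and $(p,q)=\lambda(B_{j,k})$. Then $q'(2)\neq0$, and
$p(0)\neq0$ if and only if $j=k$.
\end{lemma}

\begin{proof}
(1) For $t\in\{0,1\}^n$ let $K_t$ be the knot in which the double point $v$ is
resolved positively if $t_v=1$ and negatively if $t_v=0$. Write each of these
positive crossings as a negative crossing plus a double point. By
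Lemma~\ref{l:weight}, $\Psi(K_t)$ is $Z_D(ht)$ plus terms whose degree in $h$
exceeds their degree in $t$. The same then holds for $\log\Psi(K_t)$ and
$\log Z_D(ht)$. The required value is the alternating sum over $t$. This sum
sends a monomial in $t$ to $1$ if it contains every variable, and to $0$
otherwise.

(2) Write $Z_D=Z_0+t_vZ_1$ with $Z_0,Z_1$ free of $t_v$. A subdiagram of $D^+$
that contains $u$ but not $v$ has weight zero. So Lemma~\ref{l:local} gives
$Z_{D^+}=Z_D-t_ut_v(TZ_1+UZ_0)$. The coefficient of $t_v$ in $\log Z_D$ is
$Z_1/Z_0$, and the coefficient of $t_ut_v$ in $\log Z_{D^+}$ is $-TZ_1/Z_0-U$.
The term $U$ contains none of the remaining $n-1$ variables, so it does not
contribute.

(3) The difference $\lambda(D)-W(D)$ is a combination of products of at least
two weights of nonempty diagrams. By~(\ref{e:chain}) its second entry is
divisible by $(c-2)^2$. Hence $q'(2)\neq0$ by Lemma~\ref{l:ladder}.

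In the first entry at $c=0$ we have $\chi=\alpha$ and $\alpha^2=0$. A nonempty
subdiagram of $B_{j,k}$ therefore has weight $1$ if it consists of one chord
from each ladder, and weight $0$ otherwise. Thus $Z_{B_{j,k}}$ becomes
$1+(t_1+\dots+t_j)(t_{j+1}+\dots+t_{j+k})$. The coefficient of
$t_1\cdots t_{j+k}$ in its logarithm is $0$ for $j\neq k$, and
$(-1)^{j-1}j!\,(j-1)!$ for $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
For knots write $\log\Psi=\sum_{n\geq1}\Lambda_nh^n$, and let $\cL_n$ be the
space of invariants spanned by the coefficients of both entries of
$\Lambda_n$. The $\Lambda_n$ and the $\Psi_n$ are weighted homogeneous
polynomials in each other. So the algebra in question is generated by the
spaces $\cL_n$, with $\cL_n$ in degree $n$.

By~(\ref{e:mult}) and Proposition~\ref{p:main}, $\Lambda_n$ takes its values in
$\cC_{n,1}$. Part~(5) of Proposition~\ref{p:id} says that
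$\bF_K(4,-2h)=\bF_K(-2,h)^2$. Dividing by $4$ and taking logarithms, we see
that the values lie in
$$
\cC_n'=\{(p,q)\in\cC_{n,1}:\ (-2)^nq(4)=2q(-2)\}.
$$
For $\xi\in\cC_{n-1,1}$ one has $T\xi\in\cC_n'$ if and only if
$\xi\in\cC_{n-1}'$. Also $U\in\cC_2'$ and $U^2\notin\cC_4'$. Hence
$\dim\cC_n'$ is $0,1,1$ for $n=1,2,3$. For $n\geq4$ the element $T^{n-4}U^2$
lies outside $\cC_n'$, so
$$
\dim\cC_n'=\dim\cC_{n,1}-1=n+[n/2]-4 .
$$

By Part~(1) of Lemma~\ref{l:log}, the elements $\lambda(D)$, where $D$ has $n$
chords, lie in $\cC_n'$. We claim that they span it. We have
$\lambda(B_{1,1})=-U$, so Part~(2) provides $T^{n-2}U$ for all $n\geq2$. This
settles $n\leq3$. For $n=4$ the elements $T^2U$ and $\lambda(B_{2,2})$ are
independent by Part~(3), and so they span. Let $n\geq5$ and $(p,q)\in\cC_n'$.
If $n$ is odd, then $p(0)=0$; if $n$ is even, we arrange this by subtracting a
multiple of $\lambda(B_{n/2,n/2})$. Then we arrange that $q'(2)=0$ by
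subtracting a multiple of $\lambda(B_{2,n-2})$, which keeps $p(0)=0$. Now
$(p,q)\in T\,\cC_{n-1}'$, and the claim follows by induction and Part~(2).

It follows that $\dim\cL_n=\dim\cC_n'$. Moreover, each nonzero element of
$\cL_n$ is nonzero on some singular knot with $n$ double points, where the
constants and the spaces $\cL_i$ with $i<n$ vanish. So the sum
$\Q+\sum_n\cL_n$ is direct.

Choose a basis of each $\cL_n$, and let $g_1,\dots,g_r$ be finitely many of
these basis elements. The invariants $g_i-g_i(O)$ are linearly independent,
and by~(\ref{e:sum}) they are additive under connected sums. Choose knots
$K_1,\dots,K_r$ for which the matrix $\bigl(g_i(K_j)-g_i(O)\bigr)$ is
invertible. The values of $(g_1,\dots,g_r)$ on connected sums of copies of
these knots form the image of $\Z_{\geq0}^r$ under an invertible affine map of
$\Q^r$. No nonzero polynomial vanishes on this set. The chosen generators are
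therefore algebraically independent.
\end{proof}

\end{document}
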